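\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[A non-formal closed $\Gtwo$ manifold: an elementary proof]{A compact non-formal closed $\Gtwo$ manifold with $b_1=1$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Mart\'in-Merch\'an's theorem that some compact non-formal $7$-manifold with $b_1=1$ has a closed $\Gtwo$ structure but no torsion-free one. The manifold is a torus bundle over the circle, and a single integral rules out both formality and Ricci-flat metrics. Independently, we shorten the proof of her resolution theorem for closed $\Gtwo$ orbifolds $M/\ZZ_2$.
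\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $\Gtwo$ structure on a $7$-manifold is given by a $3$-form $\vp$ modelled at each point on the $3$-form of the imaginary octonions. The form induces a Riemannian metric. The structure is \emph{closed} if $d\vp=0$, and \emph{torsion-free} if $\vp$ is parallel; in the second case the metric is Ricci-flat.

A compact manifold may have closed $\Gtwo$ structures and no torsion-free ones. Fern\'andez \cite{F} showed this with a nilmanifold, and the classification of Conti and Fern\'andez \cite{CF} gives further nilmanifolds of this kind, all non-formal and with $b_1\geq 2$. Formal closed $\Gtwo$ manifolds with $b_1=1$ were found by Manero \cite{VM} and by Fern\'andez, Fino, Kovalev and Mu\~noz \cite{FFKM}. The non-formal case with $b_1=1$ is the main result of Mart\'in-Merch\'an's paper \cite{MM1}, and our purpose is to simplify its proof.

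\begin{theorem}\label{thm:main}
There is a compact $7$-manifold with $b_1=1$ that is not formal, admits a closed $\Gtwo$ structure, and admits no torsion-free $\Gtwo$ structure.
\end{theorem}

The proof in \cite{MM1} divides a $3$-step nilmanifold by an involution, resolves the singularities, and computes the cohomology algebra and the fundamental group of the resolution. A shorter route is contained in the later paper \cite{MM2}, which is the work closest to ours. The constructions there start from non-formal closed $\Gtwo$ manifolds with $b_1=1$, most of which are mapping tori of $T^6$ finitely covered by nilmanifolds with the Lie algebra of \cite{F}. Theorem \ref{thm:main} follows for them from two general results quoted in that paper. One is a non-formality criterion of Bazzoni, Fern\'andez and Mu\~noz \cite[Corollary 16]{BFM}, which rests on an inductive construction of part of the minimal model of a mapping torus. The other is the formality of compact torsion-free $\Gtwo$ manifolds with $b_1>0$ \cite{FKLS}.

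Our manifold is a mapping torus of the same kind, and we claim no novelty for it. What we simplify is the argument: both general results are replaced by one integral. We write down closed forms $\theta,\beta,\eta$ of degrees $1,2,4$ such that $\theta\wedge\beta$ and $\theta\wedge\eta$ are exact, and a primitive $\gamma$ of $\theta\wedge\beta$ such that
$$
\int_M\theta\wedge\gamma\wedge\eta\neq 0 .
$$
The integral depends only on the three cohomology classes, and it vanishes if the representatives can be chosen with $\theta\wedge\beta=0$. On a formal manifold this choice can be made in the cohomology algebra; on a Ricci-flat manifold it is provided by harmonic forms. Thus we compute no minimal model and no cohomology group other than $H^1$, and we use neither a splitting theorem nor a formality theorem. The only substantial inputs are the Hodge theorem, Bochner's theorem on $1$-forms, and the Ricci-flatness of torsion-free $\Gtwo$ structures.

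The same integral yields an example with fundamental group $\ZZ$, which \cite{MM1} obtains by passing to a finite cover. The other theorem in the introduction of \cite{MM1} is no longer needed for Theorem \ref{thm:main}. It has applications of its own \cite{MM2}, so we include a short proof of it too.

\begin{theorem}\label{thm:resol}
Let $\vp$ be a closed $\Gtwo$ structure on a compact manifold $M$, and let $\jmath\neq\mathrm{Id}$ be an involution that preserves $\vp$. Assume that its fixed locus $L$ carries a closed $1$-form $\theta$ without zeros, and let $U$ be a neighbourhood of $L$ in $X=M/\jmath$. Then there are a compact manifold $\widetilde X$, a closed $\Gtwo$ structure $\widetilde\vp$ on it, and a map $\rho\colon\widetilde X\to X$ such that:
\begin{enumerate}
\item $\rho$ is a diffeomorphism over $X-L$;
\item $\widetilde\vp=\rho^*\vp$ outside $\rho^{-1}(U)$.
\end{enumerate}
\end{theorem}

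Section \ref{sec:pre} fixes the definitions and lists the classical facts that we use. Section \ref{sec:obs} explains the obstruction, and section \ref{sec:example} applies it to prove Theorem \ref{thm:main}. Section \ref{sec:resol}, which is independent of the previous two, proves Theorem \ref{thm:resol}.

\section{Preliminaries}\label{sec:pre}

Manifolds have no boundary and, except for fixed loci, are connected. Cohomology has real coefficients. We abbreviate $e^i\wedge e^j$ to $e^{ij}$, and so on.

\subsection{$\Gtwo$ structures}
We refer to \cite{Br} and \cite[Chapter 10]{J} for this material.

\begin{definition}
A $3$-form $\vp$ on a real $7$-dimensional vector space is a $\Gtwo$ form if there is a coframe $(e^1,\dots,e^6,\theta)$ such that
\begin{equation}\label{eq:std}
\vp=\theta\wedge(e^{12}+e^{34}+e^{56})+\Re(a_1\wedge a_2\wedge a_3),
\end{equation}
where $a_k=e^{2k-1}+ie^{2k}$. A $\Gtwo$ structure on a manifold is a $3$-form that is a $\Gtwo$ form at every point.
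\end{definition}

The proof of Theorem \ref{thm:main} uses the following facts.
\begin{enumerate}
\item The metric of a torsion-free $\Gtwo$ structure is Ricci-flat \cite[Section 10.1]{J}.
\item On a compact oriented Riemannian manifold, each cohomology class has a unique harmonic representative (Hodge).
\item If the metric is also Ricci-flat, harmonic $1$-forms are parallel \cite{Bo}.
\end{enumerate}

For the remaining results we also use that $\Gtwo$ forms are an open subset of the space of $3$-forms, that the group $\Gtwo$ acts transitively on $S^6$ with stabilizer $\SU(3)$, and the next standard observation.

\begin{lemma}\label{lem:linear}
Let $\omega$ be a positive $(1,1)$-form and $\Omega$ a non-zero $(3,0)$-form on the vector space $\CC^3$, and let $\theta$ be a non-zero linear form on $\RR$. Then $\theta\wedge\omega+\Re\Omega$ is a $\Gtwo$ form on $\RR\oplus\CC^3$.
\end{lemma}
\begin{proof}
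In a unitary coframe for $\omega$ we have $\Omega=c^3a_1\wedge a_2\wedge a_3$ with $c\in\CC^*$. The forms $ca_1,ca_2,ca_3,|c|^{-2}\theta$ give the expression \eqref{eq:std}.
\end{proof}

\subsection{Formality}
We write CDGA for a non-negatively graded commutative differential algebra over $\RR$. A quasi-isomorphism is a morphism of CDGAs that is bijective on cohomology. A manifold $M$ is \emph{formal} if its minimal model $\mathcal M$ has a quasi-isomorphism to $(H^*(M),0)$; see \cite{DGMS}. All we need is that in this case there are quasi-isomorphisms
\begin{equation}\label{eq:formal}
(\Omega^*(M),d)\longleftarrow\mathcal M\longrightarrow(H^*(M),0).
\end{equation}

\section{The obstruction}\label{sec:obs}

Let $x,y,z$ be cohomology classes of degrees $1,2,4$ of a CDGA, with $xy=0$ and $xz=0$. Choose representatives $\theta$ of $x$ and $\beta$ of $y$, and choose $\gamma$ with $d\gamma=\theta\beta$. The element $\theta\gamma$ is closed because $\theta^2=0$, and we define
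$$
\ell(x,y,z)=[\theta\gamma]\,z .
$$
Up to sign, $[\theta\gamma]$ belongs to the Massey product $\langle x,x,y\rangle$. The idea of testing this product against a class of complementary degree appears in the proof of \cite[Theorem 13]{BFM}.

\begin{lemma}\label{lem:ell}
The class $\ell(x,y,z)$ does not depend on $\theta$, $\beta$ or $\gamma$. Hence it is preserved by morphisms of CDGAs, and it is zero if $x$ and $y$ have representatives with $\theta\beta=0$.
\end{lemma}
\begin{proof}
Adding a closed element $\sigma$ to $\gamma$ changes $\ell$ by $[\sigma]xz=0$. If we replace $\beta$ with $\beta+d\alpha$, we may replace $\gamma$ with $\gamma-\theta\alpha$, and $\theta\gamma$ does not change. If we replace $\theta$ with $\theta+dh$, we may replace $\gamma$ with $\gamma+h\beta$, and $\theta\gamma$ changes by $d(h\gamma+\frac12h^2\beta)$. For the last assertion take $\gamma=0$.
\end{proof}

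\begin{proposition}\label{prop:obs}
Let $M$ be a compact oriented $7$-manifold with closed forms $\theta,\beta,\eta$ of degrees $1,2,4$, and forms $\gamma,\kappa$ such that
\begin{equation}\label{eq:obs}
d\gamma=\theta\wedge\beta,\qquad d\kappa=\theta\wedge\eta,\qquad \int_M\theta\wedge\gamma\wedge\eta\neq0 .
\end{equation}
Then $M$ is not formal and has no Ricci-flat metric. In particular, it has no torsion-free $\Gtwo$ structure.
\end{proposition}
\begin{proof}
The hypotheses say that $\ell([\theta],[\beta],[\eta])$ is defined and non-zero.

If $M$ were formal, the quasi-isomorphisms \eqref{eq:formal} would carry these classes to a triple with $\ell\neq0$ in a CDGA with zero differential. In such a CDGA an exact product is zero, so Lemma \ref{lem:ell} gives $\ell=0$, a contradiction.

Suppose that $M$ has a Ricci-flat metric, and let $\theta_0,\beta_0$ be the harmonic representatives of $[\theta],[\beta]$. Then $\theta_0$ and its dual vector field $v$ are parallel. The flow of $v$ is isometric, so $\mathcal L_v\beta_0=d\,i(v)\beta_0$ is harmonic and exact, hence zero. Therefore
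$$
d^*(\theta_0\wedge\beta_0)=-\nabla_v\beta_0-\theta_0\wedge d^*\beta_0=-\mathcal L_v\beta_0=0 .
$$
Being exact and coclosed, $\theta_0\wedge\beta_0$ vanishes. Lemma \ref{lem:ell} again gives $\ell=0$.
\end{proof}

\section{A non-formal closed $\Gtwo$ manifold with $b_1=1$}\label{sec:example}

\subsection{The manifold}
Let $\zeta=e^{2\pi i/3}$, $\Lambda=\ZZ[\zeta]^3$ and $T=\CC^3/\Lambda$. The linear map
$$
A(z_1,z_2,z_3)=\zeta\,(z_1,\,z_2-z_1,\,z_3)
$$
satisfies $A\Lambda=\Lambda$. We consider its mapping torus, the compact $7$-manifold
$$
M=(\RR\times T)/\langle f\rangle,\qquad f(t,z)=(t+1,Az).
$$
Define a coframe $(e^1,\dots,e^6,\theta)$ on $\RR\times T$, with $a_k=e^{2k-1}+ie^{2k}$, by
$$
\theta=dt,\qquad a_1=dz_1,\qquad a_2=dz_2+t\,dz_1,\qquad a_3=dz_3 .
$$
Its members are closed, except for
\begin{equation}\label{eq:structure}
de^3=\theta\wedge e^1,\qquad de^4=\theta\wedge e^2 .
\end{equation}
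We have $f^*\theta=\theta$ and $f^*a_k=\zeta a_k$ for $k=1,2,3$. Thus $\theta$, $a_1\wedge a_2\wedge a_3$ and all the products $a_j\wedge\bar a_k$ descend to $M$. In particular, so do $e^{12}$, $e^{34}$ and $e^{56}$.

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
Formula \eqref{eq:std} defines a $\Gtwo$ structure on $M$. It is closed, because $\theta\wedge de^k=0$ for all $k$ and $a_1\wedge a_2\wedge a_3=dz_1\wedge dz_2\wedge dz_3$.

A homomorphism from $\pi_1(M)=\Lambda\rtimes_A\ZZ$ to $\RR$ vanishes on $(A-\mathrm{Id})\Lambda$. This subgroup has finite index in $\Lambda$, since $1$ is not an eigenvalue of $A$. The homomorphism therefore vanishes on $\Lambda$, and $b_1(M)=1$.

Finally, consider the following forms on $M$:
\begin{align*}
\beta&=\Re(a_1\wedge\bar a_3)=e^{15}+e^{26}, & \eta&=e^{12}\wedge\gamma,\\
\gamma&=\Re(a_2\wedge\bar a_3)=e^{35}+e^{46}, & \kappa&=-e^{34}\wedge\beta .
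\end{align*}
From \eqref{eq:structure} we get $d\beta=0$, $d\gamma=\theta\wedge\beta$ and $d\eta=\theta\wedge e^{12}\wedge\beta=0$. Moreover,
\begin{align*}
d\kappa&=\theta\wedge(e^{23}-e^{14})\wedge(e^{15}+e^{26})=\theta\wedge(e^{1235}+e^{1246})=\theta\wedge\eta,\\
\theta\wedge\gamma\wedge\eta&=\theta\wedge e^{12}\wedge\gamma\wedge\gamma=-2\,\theta\wedge e^{123456}.
\end{align*}
The last expression is a volume form, so \eqref{eq:obs} holds. By Proposition \ref{prop:obs}, $M$ is not formal and has no torsion-free $\Gtwo$ structure. \qed

\begin{remark}
The eigenvalue $1$ of $A^*$ on $H^2(T)$ has a Jordan block of size three, so the hypothesis of \cite[Theorem 13]{BFM} fails in this degree. We can nevertheless avoid minimal models because $A$ rotates $a_3$ by the same angle as $a_1$ and $a_2$. This is what makes $\beta$ and $\gamma$ descend to $M$, and they span a block of size two.
\end{remark}

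\subsection{An example with infinite cyclic fundamental group}
The proof of Theorem \ref{thm:main} is complete. The same forms also recover the refinement in the closing remark of \cite{MM1}.

\begin{proposition}
The manifold in Theorem \ref{thm:main} can be chosen with $\pi_1=\ZZ$.
\end{proposition}
\begin{proof}
Let $Z$ be the blow-up of $T/\langle\zeta\rangle$ at its $27$ singular points. It is a simply connected compact K\"ahler manifold, on which $dz_1\wedge dz_2\wedge dz_3$ induces a holomorphic $3$-form $\Omega$ without zeros \cite{Be}. The map $A$ induces an automorphism of $Z$ that preserves $\Omega$, and its mapping torus $Y$ has $\pi_1(Y)=\ZZ$. The set of K\"ahler forms is convex, so there is a smooth family $\omega_t$ of them with $A^*\omega_{t+1}=\omega_t$. By Lemma \ref{lem:linear}, the closed form $dt\wedge\omega_t+\Re\Omega$ is a $\Gtwo$ structure on $Y$.

Multiplication by $\zeta$ on the fibres of $M$ preserves $\theta,\beta,\gamma,\eta,\kappa$. Its fixed locus $S$ is a union of circles, and $(M-S)/\langle\zeta\rangle$ is the complement of the exceptional locus in $Y$. In each fibre, contract small balls around the points of $S$ radially, using the metric $\sum|a_k|^2$. This gives a smooth $\zeta$-equivariant map $c\colon M\to M$, homotopic to the identity, that preserves $\theta$ and sends a neighbourhood of $S$ into $S$. Since $\dim S=1$, the pullbacks of $\beta,\gamma,\eta,\kappa$ by $c$ vanish near $S$, so they define smooth forms on $Y$. These satisfy \eqref{eq:obs}, with one third of the previous integral, and Proposition \ref{prop:obs} applies.
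\end{proof}

\section{Resolution process}\label{sec:resol}

In this section $M,\vp,\jmath,L,\theta$ are as in Theorem \ref{thm:resol}. We keep the strategy of \cite{MM1}, which comes from Joyce and Karigiannis \cite{JK}: blow up the normal bundle of $L$ fibrewise and shrink the fibres. By Lemma \ref{lem:linear} the fibres only need to be K\"ahler. So, in place of the Eguchi--Hanson metric, we use one that is flat outside a compact set, as in the usual K\"ahler blow-up. No asymptotic estimates are then needed, and the $3$-form is interpolated once rather than three times.

\subsection{The local model}
Let $N$ be the blow-up of $\CC^2/\{\pm1\}$ at the origin, with exceptional curve $E$. It is covered by the chart $(w,s)=(z_1^2,z_2/z_1)$, where $E=\{w=0\}$, and by the chart obtained by swapping $z_1$ and $z_2$. The forms
$$
z_1dz_2-z_2dz_1=w\,ds,\qquad dz_1\wedge dz_2=\tfrac12\,dw\wedge ds
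$$
extend smoothly to $N$, the second one without zeros.

Put $u=|z|^2$ and $d^c=\frac i4(\bar\partial-\partial)$, so that $\lambda_0=d^cu$ is a primitive of the flat K\"ahler form $\omega_0$. Fix a smooth function $h$ with $h'>0$ on $(0,\infty)$, $h(u)=\frac12+u^2$ near $0$, and $h(u)=u$ for $u\geq1$. The $\UU(2)$-invariant form $\lambda=h(u)\,d^c\log u$ on $N-E$ equals $\lambda_0$ for $u\geq1$.

\begin{lemma}\label{lem:kahler}
The form $d\lambda$ extends to a K\"ahler form $\omega_N$ on $N$.
\end{lemma}
\begin{proof}
Outside $E$ we have $d\lambda=u^{-1}h'(u)\,du\wedge d^cu+h(u)\,dd^c\log u$. The summands are semipositive $(1,1)$-forms whose kernels at $z$ are $(\CC z)^\perp$ and $\CC z$, so the sum is positive. Near $E$,
\begin{equation}\label{eq:lambda}
\lambda=\tfrac18\,d\arg w+\tfrac12\,d^c\big(\log(1+|s|^2)+|w|^2(1+|s|^2)^2\big).
\end{equation}
The first term is closed and the second is smooth. At $w=0$, the differential is a combination of $i\,ds\wedge d\bar s$ and $i\,dw\wedge d\bar w$ with positive coefficients.
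\end{proof}

\subsection{A model for $\vp$ near $L$}
Let $\nu$ be the normal bundle of $L$. The exponential map identifies a neighbourhood of $L$ with a neighbourhood of the zero section, where $\jmath$ acts as $-1$. We omit pullbacks from $L$ in the notation.

At $p\in L$, the unit vector $\theta^\sharp/|\theta|$ determines an $\SU(3)$ structure $(\omega,\Omega)$ on its orthogonal complement in $T_pM$, with $\vp_p=|\theta|^{-1}\theta\wedge\omega+\Re\Omega$. The differential of $\jmath$ is a non-trivial involution in $\SU(3)$, so its eigenvalues are $1,-1,-1$. Hence $\dim L=3$, the space $\ker\theta\subset T_pL$ is a complex line, and $\nu$ is a Hermitian bundle of rank $2$. Multiply the metric of $\nu$ by $|\theta|^{-1}$. In unitary coordinates $(z_1,z_2)$ on $\nu_p$ we then have
\begin{equation}\label{eq:alongL}
\vp_p=\vol_L+\theta\wedge\omega_0+\Re(a\wedge dz_1\wedge dz_2),
\end{equation}
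where $a$ is a non-zero $(1,0)$-form on $\ker\theta$, and the volume form $\vol_L$ is a positive multiple of $\theta\wedge ia\wedge\bar a$. The form
$$
\mu=\tfrac12\Re\big(a\wedge(z_2dz_1-z_1dz_2)\big)
$$
is independent of the coordinates, being half the contraction of $\Re\Omega$ with the radial vector field.

Choose a unitary connection on $\nu$, and extend fibrewise $1$-forms by zero on the horizontal spaces. Then $\lambda_0$ and $\mu$ become $\jmath$-invariant forms on $\nu$, and the dilation $F_t(v)=tv$ multiplies both by $t^2$. Define the closed form
$$
\psi=\vol_L+\theta\wedge d\lambda_0+d\mu ,
$$
and write $r=\sqrt u$ for the norm on $\nu$.

\begin{lemma}\label{lem:interp}
For all small $\e>0$ there is a $\jmath$-invariant closed $\Gtwo$ structure $\vp_\e$ on $M$ that equals $\psi$ on $\{r\leq\e/2\}$ and equals $\vp$ outside $\{r<\e\}$.
\end{lemma}
\begin{proof}
The coefficients of $\lambda_0$ and $\mu$ are linear in $z$ and $\bar z$, so only their fibrewise derivatives contribute to $\psi$ at $r=0$. By \eqref{eq:alongL}, $|\psi-\vp|=O(r)$. The radial homotopy formula gives a $\jmath$-invariant primitive $\xi$ of $\psi-\vp$ with $|\xi|=O(r^2)$. Let $\chi$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The form $\vp_\e=\vp+d(\chi(r/\e)\xi)$ differs from $\vp$ by $O(\e)$, so it is a $\Gtwo$ structure for small $\e$.
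\end{proof}

\subsection{Resolution of $\nu/\jmath$}
Let $P\to L$ be the bundle with fibre $N$ associated to the unitary frames of $\nu$. The blow-down $P\to\nu/\jmath$ is a diffeomorphism on $\{u>0\}$. The connection splits $TP=V\oplus H$ into vertical and horizontal parts, and we extend fibrewise forms as before. Then $\mu$ is smooth on $P$, and $\lambda$ is smooth on $\{u>0\}$.

\begin{lemma}\label{lem:P}
The closed form $\Phi_t=\vol_L+t^2(\theta\wedge d\lambda+d\mu)$ extends smoothly to $P$ and equals $F_t^*\psi$ on $\{u\geq1\}$. For small $t>0$ it is a $\Gtwo$ structure on $\{u\leq2\}$.
\end{lemma}
\begin{proof}
Work in a local unitary trivialization over coordinates $x_k$ of $L$. By \eqref{eq:lambda}, the only singular term of $\lambda$ is a multiple of the extension of $d\arg w$. This extension differs from the closed form $d\arg w$ by $\sum_k\operatorname{Im}(v_k(w)/w)\,dx_k$, where $v_k$ are the vector fields on $N$ induced by the connection matrices. A matrix $(g_{ij})\in\UU(2)$ sends $w$ to $(g_{11}+g_{12}s)^2w$, so $v_k(w)/w$ is smooth. Hence $d\lambda$ extends smoothly. On $\{u\geq1\}$ we have $\lambda=\lambda_0$, so $\Phi_t=F_t^*\psi$.

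Decompose $\theta\wedge d\lambda+d\mu=B_2+B_1+B_0$, with $B_k$ in $\Lambda^kV^*\otimes\Lambda^{3-k}H^*$. The component $B_2$ is obtained by differentiating along the fibres:
$$
B_2=\theta\wedge\omega_N+\Re(a\wedge dz_1\wedge dz_2).
$$
By Lemma \ref{lem:kahler}, and Lemma \ref{lem:linear} applied to $\ker\theta\oplus V$, the form $\vol_L+B_2$ is a $\Gtwo$ form at every point of $P$. The automorphism of $TP$ that is $t^{-1}$ on $V$ and the identity on $H$ pulls $\Phi_t$ back to
$$
\vol_L+B_2+tB_1+t^2B_0 .
$$
For small $t$ this is a $\Gtwo$ form throughout the compact set $\{u\leq2\}$, and therefore so is $\Phi_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resol}]
Choose $\e$ as in Lemma \ref{lem:interp} with $\{r\leq\e\}/\jmath\subset U$, and then $t<\e/4$ as in Lemma \ref{lem:P}. The map $F_t$ identifies $\{1<u<2\}\subset P$ with $\{t<r<\sqrt2\,t\}\subset X$, and on this region $F_t^*\vp_\e=F_t^*\psi=\Phi_t$. Thus $\vp_\e$ and $\Phi_t$ define a closed $\Gtwo$ structure $\widetilde\vp$ on the compact manifold
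$$
\widetilde X=\big(X-\{r\leq t\}\big)\cup_{F_t}\{q\in P : u(q)<2\}.
$$
Let $\rho$ be the identity on the first piece, and the blow-down followed by $F_t$ on the second. Both properties in the statement hold by construction.
\end{proof}

\end{document}
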